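\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\X}{\mathscr{X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\sc A Short Proof of the Representation Theorem\\
for Gaussian Isotropic Spin Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldi and Rossi showed that every complex Gaussian isotropic spin random field on
the $2$-sphere has the law of a white noise tested against the rotations of a single
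square integrable function. We prove this without Fourier expansions and without any
continuity of the covariance. The square root of the covariance operator is
Hilbert--Schmidt and commutes with rotations, so it is a convolution, and its kernel
is the required function. The same argument gives their theorem on real random fields
on homogeneous spaces of compact groups.
\end{abstract}

\noindent{\it AMS subject classification:} 60G60, 60G15, 43A35
\smallskip

\noindent{\it Key words and phrases:} Gaussian random fields, spin line bundles,
white noise, covariance operators, convolution roots

\section{Introduction}

The polarization of the Cosmic Microwave Background is described by a random section
of a line bundle over the sphere $\cS^2$. This application has prompted a systematic
study of such sections, known as spin random fields (see \cite{GM}, \cite{Mal},
\cite{MPbook} Chapter 12 and, for their geometry, \cite{LMRS}).

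Baldi and Rossi \cite{BR} identified a spin random field with a random function on
$SO(3)$ and, extending P.~L\'evy's construction of the spherical Brownian motion,
considered the fields
$$
X^f_g=S(L_gf)\ ,
$$
where $S$ is a white noise and $L_gf$ is the translate of a square integrable function
$f$ that transforms on both sides according to a character of $SO(2)$. Their main
result (\cite{BR}, Theorem 7.2, in the numbering of the arXiv version) is that every
complex Gaussian isotropic field of nonzero spin has the law of some $X^f$. They also
obtained the analogous statement for real fields on a homogeneous space of a compact
group (\cite{BR}, Theorem 4.3). Both proofs go through the Peter--Weyl expansion of the
covariance function; see also \cite{Ros}, Chapter 2.

The purpose of this note is to derive both results from one short argument. Let $C$ be
the covariance operator of the field $X$ and let $A$ be its square root. By Parseval's
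identity the squared Hilbert--Schmidt norm of $A$ is $\E\|X\|^2$, so $A$ has a square
integrable kernel. By isotropy this kernel has the form $f(g^{-1}h)$. Then $X$ and
$X^f$ have the same covariance, and the symmetries of $X$ pass directly to $f$. Only
elementary facts on Hilbert spaces, integration and Gaussian vectors are used, and no
result of \cite{BR} is assumed.

The ingredients are classical. Writing a Gaussian measure as the image of white noise
under $C^{1/2}$ is standard (\cite{Bog} e.g.), and so is the description of invariant
Hilbert--Schmidt operators as convolutions. The idea of obtaining a convolution root
from the square root of an operator goes back to Godement \cite{God}. Our contribution
is to apply these facts to the field itself instead of its covariance function, which
makes the analytic preparation of the earlier arguments unnecessary.

The note is arranged as follows. \S2 contains two lemmas on operators, and \S3 the
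square root theorem, which is the core of the proof. In \S4 we turn it into an identity
in law and treat homogeneous spaces; in \S5 we treat spin random fields. \S6 compares
the argument with the earlier ones. The Appendix shows that the results do not depend
on which of the usual meanings is given to ``square integrable'' and ``same law''.

\section{Invariant operators}

In what follows $G$ is a compact metrizable group, $K$ a closed subgroup and $\chi$ a
continuous character of $K$, so that $|\chi|=1$. Haar measures have mass $1$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(G)$,
fix an orthonormal basis $(e_n)_n$ of real functions, and set
$$
L_tv(g)=v(t^{-1}g)\ ,\qquad R_tv(g)=v(gt)\ ,\qquad
v*f(h)=\int_G v(g)f(g^{-1}h)\,dg\ .
$$
As in \cite{BR}, a function $u$ on $G$ is \emph{of type $\chi$}, and a function $f$ is
\emph{bi-$\chi$-associated}, if respectively
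$$
u(gk)=\overline{\chi(k)}\,u(g)\ ,\qquad f(k_1gk_2)=\chi(k_1)f(g)\chi(k_2)
$$
for all $g\in G$ and $k,k_1,k_2\in K$.

The next two lemmas are textbook facts (compare \cite{RS}, Theorems VI.9 and VI.23),
which we prove for completeness. They hold with real or complex scalars.

\begin{lemma}\label{root}
Let $C$ be a bounded, self-adjoint, nonnegative operator on a Hilbert space. There is
a bounded self-adjoint $A$ with $A^2=C$ which commutes with every bounded operator that
commutes with $C$.
\end{lemma}

\begin{proof}
After scaling we may assume $0\le C\le I$, so that $\|C-I\|\le1$. Put
$A=\sum_{n\ge0}\binom{1/2}{n}(C-I)^n$. The coefficients are real and absolutely
summable, and squaring the series gives $A^2=I+(C-I)$.
\end{proof}

\begin{lemma}\label{conv}
Let $A$ be a bounded operator on $L^2(G)$ that commutes with every $L_t$ and satisfies
$\sum_n\|Ae_n\|^2<\infty$. Then there is a unique $f\in L^2(G)$ such that $Av=v*f$ for
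all $v\in L^2(G)$.
\end{lemma}

\begin{proof}
The orthogonal series $a(g,h)=\sum_n e_n(g)\,Ae_n(h)$ converges in $L^2(G\times G)$,
and $Av(h)=\int v(g)a(g,h)\,dg$. Such a kernel is unique, because the products
$v(g)w(h)$ span a dense subspace. For each $t$ the function $a(tg,th)$ is a kernel of
$L_t^{-1}AL_t=A$, so it equals $a(g,h)$ a.e. By Fubini's theorem, for a.e. $(g,h)$,
$$
a(g,h)=\int_G a(tg,th)\,dt=\int_G a(t,tg^{-1}h)\,dt=f(g^{-1}h)\ ,
\qquad\mbox{where }f(x):=\int_G a(t,tx)\,dt\ .
$$
Thus $f$ has the same $L^2$ norm as $a$, and it is unique because $a$ is.
\end{proof}

\section{Isotropic random fields and covariance operators}

A random field on $G$ is a jointly measurable map $(\omega,g)\mapsto X_g(\omega)\in\C$.
We always assume that it is \emph{a.s. square integrable}, i.e. $\|X\|<\infty$ a.s.,
and we put
$$
X(v)=\int_G X_g\,v(g)\,dg\ ,\qquad v\in L^2(G)\ .
$$
The following notions are those of \cite{BR}. We have dropped the conjugation of $v$,
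which affects none of them.

\begin{definition}\label{def}
The \emph{law} of $X$ is the joint law of the family $(X(v))_{v\in L^2(G)}$. The field is
\begin{itemize}
\item[a)] \emph{isotropic} if $(X(L_tv))_v$ has the same law as $(X(v))_v$ for every
$t\in G$;
\item[b)] \emph{Gaussian} if the real and imaginary parts of each $X(v)$ are jointly
Gaussian, and \emph{complex Gaussian} if they are also independent with equal variances;
\item[c)] \emph{of type $\chi$} if its paths are of type $\chi$.
\end{itemize}
\end{definition}

If $X$ is of type $\chi$, the change of variable $g\mapsto gk^{-1}$ gives
\begin{equation}\label{type}
X(R_kv)=\chi(k)X(v)\ ,\qquad k\in K\ .
\end{equation}

\begin{remark}\label{test}
Let $Pv=\int_K\overline{\chi(k)}R_kv\,dk$. Then $P$ commutes with every $L_t$, the
function $\overline{Pv}$ is of type $\chi$, and $X(Pv)=X(v)$ by \eqref{type}. For a field
of type $\chi$ it is therefore equivalent to use, in Definition \ref{def}, only those $v$
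whose conjugate is of type $\chi$.
\end{remark}

\begin{theorem}\label{sqrt}
Let $X$ be an isotropic random field of type $\chi$ with $\E\|X\|^2<\infty$. Then there
is a bi-$\chi$-associated $f\in L^2(G)$ such that
\begin{equation}\label{key}
\E|X(v)|^2=\|v*f\|^2\qquad\mbox{for every }v\in L^2(G)\ .
\end{equation}
If $X$ is real and $\chi\equiv1$, then $f$ can be taken real.
\end{theorem}

\begin{proof}
As $|X(v)|\le\|X\|\,\|v\|$, the formula
$\langle Cv,w\rangle=\E[X(v)\overline{X(w)}]$ defines a bounded, self-adjoint,
nonnegative operator $C$. By isotropy $L_t^{-1}CL_t=C$. Lemma \ref{root} gives a
self-adjoint $A$, commuting with every $L_t$, such that
\begin{equation}\label{norm}
\|Av\|^2=\langle Cv,v\rangle=\E|X(v)|^2\ .
\end{equation}
By Parseval's identity,
\begin{equation}\label{trace}
\sum_n\|Ae_n\|^2=\E\sum_n|X(e_n)|^2=\E\|X\|^2<\infty\ .
\end{equation}
Hence $Av=v*f$ by Lemma \ref{conv}, and \eqref{norm} is \eqref{key}.

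By \eqref{type} and \eqref{norm}, $A$ annihilates $R_kv-\chi(k)v$, that is,
$AR_k=\chi(k)A$. Taking adjoints and replacing $k$ by $k^{-1}$ gives $R_kA=\chi(k)A$. So
$R_{k_2}AR_{k_1}=\chi(k_1k_2)A$. The left side is the convolution with
$x\mapsto f(k_1xk_2)$, whence $f(k_1xk_2)=\chi(k_1k_2)f(x)$ a.e. by the uniqueness in
Lemma \ref{conv}. To have this at every $x$, replace $f(x)$ by the a.e. equal quantity
$\int_K\int_K\overline{\chi(k_1k_2)}f(k_1xk_2)\,dk_1dk_2$, set to $0$ where the integral
does not converge absolutely.

In the real case, run the same argument in the real space $L^2_\R(G)$. Then \eqref{key}
extends to complex $v$ by separating real and imaginary parts.
\end{proof}

\section{Gaussian isotropic random fields from white noise}

Let $(Z_n)_n$ be independent centered r.v.'s with $\E|Z_n|^2=1$, either all real Gaussian
or all complex Gaussian. The linear isometry
$$
S:L^2(G)\to L^2(\Pp)\ ,\qquad S(w)=\sum_n\langle w,e_n\rangle Z_n\ ,
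$$
is called a \emph{real}, respectively \emph{complex}, \emph{white noise}. We have
$\E[S(w)S(w')]=\int ww'\,dg$ in the first case and $\E[S(w)S(w')]=0$ in the second. The
computations of \cite{BR} are made with the real noise; we allow both. Given a
bi-$\chi$-associated $f\in L^2(G)$, let
$$
X^f_g=S(L_gf)=\sum_n\langle L_gf,e_n\rangle Z_n\ ,
$$
with the value $0$ where the series diverges, which for each $g$ is a null event. The
coefficients $g\mapsto\langle L_gf,e_n\rangle$ are continuous and of type $\chi$. So
$X^f$ is a random field of type $\chi$, and $\E\|X^f\|^2=\|f\|^2$.

\begin{prop}\label{direct}
The field $X^f$ is centered, Gaussian and isotropic, and
\begin{equation}\label{noise}
\E|X^f(v)|^2=\|v*f\|^2\ .
\end{equation}
It is complex Gaussian if the noise is complex or if $\chi^2\not\equiv1$.
\end{prop}

\begin{proof}
Since $v*f=\int v(g)L_gf\,dg$ and $S$ is bounded and linear, $X^f(v)=S(v*f)$ a.s. This
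proves \eqref{noise} and that $X^f$ is centered Gaussian. Isotropy follows from
$(L_tv)*f=L_t(v*f)$, as the centered Gaussian families $S\circ L_t$ and $S$ have the same
second moments.

For the last claim we need $\E[S(w)^2]=0$ for $w=v*f$, which is clear for the complex
noise. For the real one, $R_kw=\chi(k)w$ gives $\int w^2dg=\chi(k)^2\int w^2dg$, and it
suffices to choose $k$ with $\chi(k)^2\ne1$.
\end{proof}

\begin{theorem}\label{general}
Let $X$ be a centered isotropic random field of type $\chi$ on $G$. Assume that either
\begin{itemize}
\item[a)] $X$ is real and Gaussian, $\chi\equiv1$ and the noise is real; or
\item[b)] $X$ is complex Gaussian, and the noise is complex or $\chi^2\not\equiv1$.
\end{itemize}
Then $X$ has the law of $X^f$ for some bi-$\chi$-associated $f\in L^2(G)$, which is real
in case {\rm a)}.
\end{theorem}

\begin{proof}
For a Gaussian field $\E\|X\|^2<\infty$ is automatic (Lemma \ref{moment}). Let $f$ be
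given by Theorem \ref{sqrt}. By \eqref{key} and \eqref{noise}, the centered r.v.'s $X(v)$
and $X^f(v)$ have the same variance. In case a), for real $v$, both are real Gaussian; in
case b) both are complex Gaussian. So they have the same law. As $X(v)$ and $X^f(v)$ are
linear in $v$, the Cram\'er--Wold theorem gives the equality of the joint laws.
\end{proof}

Now let $\X=G/K$, with its invariant probability measure. For random fields on $\X$ one
uses Definition \ref{def} with test functions in $L^2(\X)$. We identify $L^2(\X)$ with
the right-$K$-invariant functions in $L^2(G)$, so that the real noise $S$ restricts to a
white noise on $\X$. For a left-$K$-invariant $f\in L^2(\X)$ put $T^f_{gK}=S(L_gf)$. We
obtain Theorem 4.3 of \cite{BR}, where centering is a standing convention.

\begin{theorem}\label{real}
Every centered, a.s. square integrable, isotropic, real Gaussian random field $T$ on $\X$
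has the law of $T^f$ for some real left-$K$-invariant $f\in L^2(\X)$.
\end{theorem}

\begin{proof}
By Remark \ref{test}, Theorem \ref{general} a) applies to $X_g=T_{gK}$. A
bi-$K$-invariant function on $G$ is a left-$K$-invariant function on $\X$.
\end{proof}

\section{Gaussian isotropic spin random fields}

Let $G=SO(3)$, let $K\cong SO(2)$ be the stabilizer of the north pole, so that
$G/K=\cS^2$, and let $\chi=\chi_s$ be the $s$-th character of $K$, $s\in\Z$. One then says
\emph{bi-$s$-associated} for bi-$\chi_s$-associated.

We recall the setting of \cite{BR}. The line bundle $\xi_s$ consists of the classes
$\theta(g,z)$ of pairs in $G\times\C$ under the identification
$\theta(gk,\overline{\chi(k)}z)=\theta(g,z)$. The map $z\mapsto\theta(g,z)$ is a linear
isometry onto the fiber over $gK$, and $G$ acts by $t\theta(g,z)=\theta(tg,z)$. A random
section $T$ is a jointly measurable map whose paths are sections. If it is a.s. square
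integrable, its law, isotropy and Gaussianity are defined as in Definition \ref{def},
using the r.v.'s $T(u)=\int_{\cS^2}\langle T_x,u(x)\rangle\,dx$, for square integrable
sections $u$, and the action $U_tu(x)=tu(t^{-1}x)$.

The formula $u(gK)=\theta(g,\widetilde u(g))$ is an isometric bijection between sections
$u$ and functions $\widetilde u$ of type $\chi$, and it carries $U_t$ to $L_t$. In
particular $T_{gK}=\theta(g,X_g)$, where the \emph{pullback}
$X_g=\langle T_{gK},\theta(g,1)\rangle$ is a random field of type $\chi$, and
$T(u)=X(\overline{\widetilde u})$. By Remark \ref{test}, $T$ is isotropic or complex
Gaussian exactly when $X$ is, and two random sections have the same law exactly when
their pullbacks do. Let $T^f$ be the random section with pullback $X^f$, for either kind
of noise. We can now prove Theorem 7.2 of \cite{BR}.

\begin{theorem}\label{main}
Let $s\in\Z\setminus\{0\}$ and let $T$ be an a.s. square integrable, isotropic, complex
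Gaussian random section of $\xi_s$. Then there is a bi-$s$-associated
$f\in L^2(SO(3))$ such that $T^f$ and $T$ have the same law. Unless $T$ is a.s. the zero
element of $L^2(\xi_s)$, the function $f$ is not unique.
\end{theorem}

\begin{proof}
The pullback $X$ is centered. Indeed $\mu(v)=\E X(v)$ is a bounded linear functional
(Lemma \ref{moment}), invariant under every $L_t$, so that
$\mu(v)=\mu(\int L_tv\,dt)=\mu(1)\int v\,dg$; and $X(1)=0$ by \eqref{type}, as
$\chi_s\not\equiv1$. Since $\chi_s^2=\chi_{2s}\not\equiv1$, Theorem \ref{general} b)
provides $f$. The function $-f$ gives the same law, and $f\ne0$ unless $\|X\|=0$ a.s.
\end{proof}

In Theorems \ref{real} and \ref{main} the finite dimensional distributions of $T$ and
$T^f$ coincide as well, provided that $T$ is mean square continuous, as it is taken to be
in the proofs of \cite{BR}, or that its finite dimensional distributions are invariant
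(Proposition \ref{fdd}). Some such proviso is needed, since changing $T$ at a single
point changes no $T(u)$.

\begin{remark}
By Proposition \ref{direct} every $T^f$ satisfies the hypotheses of Theorem \ref{main},
so these cannot be weakened. In particular ``complex Gaussian'' cannot be replaced by
``Gaussian''. For instance, let $N$ be a standard Gaussian vector of $\R^3$ and
$z=(1,\pm i,0)$, with the sign such that $kz=\overline{\chi_1(k)}z$. Then
$X_g=\sum_jN_j(gz)_j$ is a continuous Gaussian isotropic field of type $\chi_1$. It is not
complex Gaussian, because $X_g=\overline{X_e}$ for $g=\mathrm{diag}(1,-1,-1)$.
\end{remark}

\section{The connection with earlier proofs}

The argument of \cite{BR} works with the covariance function
$\phi(g)=\E[X_g\overline{X_e}]$. Its steps compare with ours as follows.

\begin{itemize}
\item[i)] The continuity of $\phi$ is taken from \cite{MP}, where it is deduced from the
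stochastic Peter--Weyl theorem. Theorem \ref{sqrt} does not use it.

\item[ii)] The function $\phi$ is expanded by the Peter--Weyl theorem, and its
coefficients are shown to be nonnegative (\cite{BR}, Proposition 3.4). Here $C\ge0$ holds
by definition.

\item[iii)] The square roots of the coefficients define an $L^2$ function thanks to a
summability theorem quoted from \cite{Gan}. This is replaced by Parseval's identity
\eqref{trace}.

\item[iv)] The symmetry of $f$ is read from the structure of Wigner's matrices
(\cite{BR}, \S6). Here it comes from $AR_k=\chi(k)A$ and its adjoint.

\item[v)] For real fields, a real root is built separately for representations of real,
complex and quaternionic type (\cite{BR}, Proposition 9.1). Here one just takes real
scalars.
\end{itemize}

The closest alternative is Godement's theorem \cite{God}, by which a continuous, square
integrable, positive definite function is the convolution square of a positive definite
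$L^2$ function. It is extended to matrix valued functions in \cite{He} and revisited in
connection with induced representations in \cite{Ste}. Invariant roots are obtained for
spheres in \cite{Zie} and for compact Gelfand pairs in \cite{Ram}. These results could
replace ii) and iii), but they start from a continuous function, so i) would still be
needed, and for spin fields the symmetry of the root would have to be checked. Moreover,
the classical proof of Godement's theorem (\cite{Dix}, 13.8.6) must construct the root as
the limit of an increasing sequence of convolution polynomials in $\phi$ and prove its
convergence in $L^2$. For a random field on a compact group this work is unnecessary,
since \eqref{trace} says at once that the root has a square integrable kernel.

\section{Appendix}

The first statement is the classical fact that Gaussian measures on a Hilbert space have
a finite second moment (see \cite{Bog}). It is not needed if ``square integrable'' is
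understood as $\E\|X\|^2<\infty$.

\begin{lemma}\label{moment}
An a.s. square integrable Gaussian field $X$ on $G$ satisfies $\E\|X\|^2<\infty$.
\end{lemma}

\begin{proof}
Let $c=\E e^{-\|X\|^2/2}>0$. The real and imaginary parts of $X(e_1),\dots,X(e_n)$ form a
Gaussian vector $Y$ with $|Y|\le\|X\|$. In a suitable orthonormal basis its coordinates
are independent, with laws $N(m_j,\lambda_j)$, so that
$$
c^2\le\bigl(\E e^{-|Y|^2/2}\bigr)^2
=\prod_j\frac1{1+\lambda_j}\,\exp\Bigl(-\frac{m_j^2}{1+\lambda_j}\Bigr)\ .
$$
Hence $1+\sum_j\lambda_j\le c^{-2}$, and then $\sum_jm_j^2\le c^{-2}\log c^{-2}$. Thus
$\E|Y|^2$ is bounded independently of $n$, and we let $n\to\infty$.
\end{proof}

\begin{prop}\label{fdd}
Let $X$ have the same law as $X^f$. Assume that $X$ is mean square continuous, or that
for all $g,h$ the law of $(X_{tg},X_{th})$ does not depend on $t$. Then $X$ and $X^f$ have
the same finite dimensional distributions.
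\end{prop}

\begin{proof}
The second assumption implies the first; this is the theorem of \cite{MP}, and it can be
seen directly. Averaging over $t$,
$$
\E|X_h-X_g|^2=\E\int_G|X_{th}-X_{tg}|^2\,dt=\E\|R_hX-R_gX\|^2\ .
$$
This tends to $0$ as $h\to g$, by the continuity of translations in $L^2(G)$ and
domination by $4\|X\|^2$, whose expectation is $4\|f\|^2$. The field $X^f$ is mean square
continuous too, since $\E|X^f_h-X^f_g|^2=\|L_hf-L_gf\|^2$.

Let $v_{n,g}$ be the indicator of the ball of radius $1/n$ about $g$, divided by its
measure. Then $X(v_{n,g})\to X_g$ and $X^f(v_{n,g})\to X^f_g$ in mean square. It remains to
pass to the limit in the equality in law of $(X(v_{n,g_j}))_{j\le m}$ and
$(X^f(v_{n,g_j}))_{j\le m}$.
\end{proof}

\end{document}
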